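\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\DV}{\mathscr D V}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
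\newcommand{\ra}{\rangle}
\newcommand{\ud}{\mathrm d}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1 Step.}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}}

\title{\textbf{Rearranged Stochastic Heat Equation:\\ Ergodicity, Large Deviations and the Arrhenius Law}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delarue and Hammersley proved that the drifted rearranged stochastic heat equation is exponentially ergodic. They also proved that, for a gradient drift and a noise of small intensity $\eps$, the logarithm of the mean exit time from a well lies between two unspecified multiples of $\eps^{-2}$. This article determines the exact constant and establishes the large deviation principle behind it. If the total variance of the noise tends to $\theta$, the dynamics is governed by the free energy $V+\frac\theta2\Ent$, where $V$ is the potential and $\Ent$ the Boltzmann entropy. The exit time obeys an Arrhenius law whose exponent is twice the mountain pass height of this free energy. In the scaling of Delarue and Hammersley $\theta$ is positive, so the barrier is in general not that of the potential. Exponential ergodicity is also obtained without their assumption on the oscillation of the drift, and under a weaker confinement.
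\end{abstract}

\section*{Introduction}

The rearranged stochastic heat equation, constructed by Delarue and Hammersley \cite{DH1}, is a stochastic heat equation on the circle $\bS$, reflected in the cone $U$ of symmetric non-increasing functions. This cone is isometric to the Wasserstein space $\mathcal P_2(\bR)$, so the equation supplies an infinite dimensional common noise for mean field models. In \cite{DH2}, the same authors added a drift and obtained two long-time results: exponential ergodicity and a metastability estimate. We strengthen both. Our main purpose is to replace the second by an exact limit.

\head{Gradient descents with a small noise.}
For a potential $V$ on $U$, consider
\begin{equation}\label{eq:main}
\ud X^\eps_t=-\DV(X^\eps_t)\,\ud t+\nu_\eps\Delta X^\eps_t\,\ud t+\eps\,\ud W^\eps_t+\ud\eta^\eps_t ,
\end{equation}
where $\eta^\eps$ is the reflection. In \cite[Theorem 4.3]{DH2}, $\nu_\eps=\eps^4$ and about $\eps^{-2}$ Fourier modes of $W^\eps$ have a variance of order one. The process starts at the bottom $u_0$ of a well of $V$, and $\tau_\eps$ is its exit time from the ball of centre $u_0$ and radius $a$. After a tuning of the variances, it is shown there that
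\begin{equation}\label{eq:old}
a^2/C\leq\eps^2\log\E[\tau_\eps]\leq Ca^2\bigl(a^2+\mathrm{Var}(u_0)\bigr)
\end{equation}
for some constant $C$. Large deviations and the quasi-potential in this regime are left as open questions. We know of no later improvement of \eqref{eq:old}.

\head{Potential vs.\ free energy.}
The theory of Freidlin and Wentzell \cite{FW} suggests that $\eps^2\log\E[\tau_\eps]$ should converge to a multiple of the depth of the well of $V$. This is true when the trace of the covariance of $\eps W^\eps_1$ tends to zero. In the regime of \eqref{eq:old}, however, the trace has a limit $\theta>0$. We show that the reflection then converts the fast oscillations of the common noise into a diffusion of the underlying probability measure. The relevant landscape becomes
\[
G=V+\tfrac\theta2\,\Ent ,
\]
which is the free energy of a model with a private noise of variance $\theta$.

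Several earlier works contain related ideas. Brenier (see \cite{Brenier} and its references) produces diffusion in a time-discrete scheme by adding an oscillating term before each rearrangement. Delarue and Likibi Pellat \cite{DL} add the gradient of the entropy to the rearranged equation, at fixed noise intensity; here that term appears in the limit without being added. For particles driven by independent noises, large deviations and the free energy as quasi-potential are due to Dawson and G\"artner \cite{DG1,DG2}; see Monmarch\'e \cite{Mon1,Mon2} for recent results on exit times. For equations without reflection, joint limits of vanishing intensity and correlation length are studied in \cite{BCF,HW}, and a critical scaling also modifies the action in \cite{HW}. Large deviations with reflection in a ball and a fixed covariance are proved in \cite{BLZ}.

\head{Contributions of the paper.}
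The main result is Theorem \ref{thm:arr}. For every $\theta\geq0$, and for a well of $G$ with a single critical point $u_*$,
\[
\lim_{\eps\to0}\eps^2\log\E[\tau_\eps]=2\bigl(\Gamma-G(u_*)\bigr),
\]
where $\Gamma$ is the lowest level of $G$ at which $u_*$ can be joined to the boundary of the ball. Neither convexity of $V$ nor Sobolev regularity of the initial condition is needed. Corollary \ref{cor:DH} applies this to the setting of \eqref{eq:old}. It gives the exact limit for strongly convex wells. For all the wells of \cite{DH2}, it gives the exact limit as soon as fewer modes are excited, and bounds that match to any prescribed accuracy in the original regime.

The second result, Theorem \ref{thm:ldp}, identifies the limit of \eqref{eq:main} as the gradient flow of $G$ and proves a large deviation principle for the paths.

Both results rest on Proposition \ref{prop:shadow}, which compares the reflected equation with a deterministic evolution equation. The comparison is in $L^2$ and is uniform over bounded sets of initial conditions and controls. These sets are not compact, because a small mass may escape to infinity, and this is the main difficulty. We identify the limit away from the tails by compactness, and control the tails by the sign of the reflection.

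Finally, Theorem \ref{thm:erg} removes the bounded oscillation hypothesis from the ergodic theorem \cite[Theorem 3.5]{DH2} and extends it to drifts with a bounded restoring force.

\head{Prospects.}
We do not treat balls that contain several critical points of $G$, except through item 3 of Corollary \ref{cor:DH}. The prefactor of the exit time and the small noise behaviour of the invariant measure also remain open.

\head{Organisation.}
Section \ref{sec:prelim} collects It\^o formulas and facts on deterministic gradient flows. Ergodicity is proved in Section \ref{sec:erg}, large deviations in Section \ref{sec:ldp} and the Arrhenius law in Section \ref{sec:meta}. Results of \cite{DH2} are numbered as in its version of March 2024.

\section{Preliminary Material}\label{sec:prelim}

\subsection{Notation}

\textit{Quantile functions.}
Let $\bS=\bR/\mathbb Z$, parametrised by $(-1/2,1/2]$. Let $H$ be the space of symmetric functions in $L^2(\bS)$, with norm $\|\cdot\|$ and orthonormal basis $e_0=1$, $e_k=\sqrt2\cos(2\pi k\,\cdot)$. The corresponding Sobolev spaces are denoted $H^s$. The closed convex cone $U\subset H$ consists of the functions that are non-increasing on $(0,1/2)$. It is stable under $e^{t\Delta}$ (see \cite{DH1}) and under composition with non-decreasing Lipschitz functions.

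For $u\in U$, we write $\mu_u$ for the law of $u$ under the Lebesgue measure and $\nabla u$ for its almost everywhere derivative. The $L^p$ distance between $u,v\in U$ is the $p$-Wasserstein distance between $\mu_u$ and $\mu_v$. Bounded subsets of $U$ are uniformly bounded on compact subsets of $(0,1/2)$. By Helly's theorem, the following are therefore equivalent for a bounded sequence in $U$: weak convergence in $H$, almost everywhere convergence, convergence in $L^1$, and narrow convergence of the laws.

As in \cite[Definition 4.1]{DH2}, $V:U\to\bR$ is called continuously differentiable if there is a continuous map $\DV:U\to H$ such that
\[
V(v)-V(u)=\int_0^1\la\DV(u+t(v-u)),v-u\ra\,\ud t,\qquad u,v\in U .
\]

\head{Entropies.}
For $u\in U$, let
\[
\Ent(u):=-\int_\bS\log\bigl(|\nabla u|/2\bigr)\,\ud x .
\]
This equals $\int\rho\log\rho$ if $\mu_u$ has a density $\rho$, and $+\infty$ otherwise. It is convex, lower semicontinuous, invariant under addition of constants, and bounded below by $-C(1+\|u\|)$; see \cite{McCann,AGS}.

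The relative entropy of two probability measures is denoted $\cH(\bQ|\bP)$. We use the classical inequality, valid for any event $E$,
\begin{equation}\label{eq:entineq}
\bQ(E)\log\bigl(1/\bP(E)\bigr)\leq\cH(\bQ|\bP)+\log2 .
\end{equation}

\subsection{The Rearranged Equation and its It\^o Formulas}

Fix $\eps,\nu>0$ and a square summable sequence $(\lambda_k)_{k\geq0}$ in $[0,1]$. On a filtered probability space carrying independent Brownian motions $(B^k)_{k\ge0}$, set
\[
W:=\sum_k\lambda_kB^ke_k,\qquad \Lambda e_k:=\lambda_ke_k,\qquad
\theta_\eps:=\eps^2\sum_k\lambda_k^2,\qquad q_\eps:=\eps^2\sum_k\lambda_k^2e_k^2 .
\]

\begin{definition}\label{def:sol}
Let $g$ be progressively measurable, with paths in $L^2_{\rm loc}([0,\infty);H)$. A continuous adapted $U$-valued process $X$ is a \emph{solution with forcing $g$} if there is a continuous adapted $H^{-2}$-valued process $\eta$, with $\eta_0=0$, such that:
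\begin{enumerate}[(i)]
\item $\la\eta,v\ra$ is non-decreasing for every $v\in U\cap H^2$;
\item $X_t=X_0+\int_0^t(g_r+\nu\Delta X_r)\,\ud r+\eps W_t+\eta_t$ in $H^{-2}$;
\item for every $t$, $\int_0^t\la e^{\delta\Delta}X_r,\ud\eta_r\ra\to0$ in probability as $\delta\to0$.
\end{enumerate}
\end{definition}

Since $\pm e_0$ and $k^2e_1\pm e_k$ belong to $U$, the process $\eta$ has locally finite variation in $H^{-3}$. Hence $\int\la z,\ud\eta\ra$ is a Stieltjes integral for any continuous $H^3$-valued path $z$. It is non-decreasing if $z$ takes values in $U$.

In \cite{DH1,DH2}, the convergence in (iii) is required in mean, so the solutions constructed there are solutions in our sense. Our class is stable under shifts by finite stopping times and under conditioning on an event observed at the initial time. Conditions (i) and (iii) also survive absolutely continuous changes of probability.

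In the next lemma, (a) is \cite[Proposition 2.4]{DH2}, (b) appears in the proof of \cite[Proposition 4.6]{DH2}, and (c) is a case of the It\^o formula of \cite{DH3}. We give a short proof that allows any forcing.

\begin{lemma}\label{lem:ito}
A solution $X$ with forcing $g$ has paths in $L^2_{\rm loc}([0,\infty);H^1)$, and the following hold.
\begin{enumerate}[\rm(a)]
\item $\ud\|X\|^2=\bigl(2\la g,X\ra-2\nu\|\nabla X\|^2+\theta_\eps\bigr)\ud t+2\eps\la X,\ud W\ra$.
\item For $\varrho>0$ and $A:=\mathrm{Id}-e^{\varrho\Delta}$,
\[
\ud\la X,AX\ra\leq\Bigl(2\la g,AX\ra-2\nu\la\nabla X,A\nabla X\ra+\eps^2\sum_k\lambda_k^2(1-e^{-4\pi^2k^2\varrho})\Bigr)\ud t+2\eps\la AX,\ud W\ra .
\]
\item For $f\in C_c^\infty(\bR)$,
\[
\ud\int_\bS f(X)=\Bigl(\la g,f'(X)\ra+\int_\bS f''(X)\bigl(\tfrac12q_\eps-\nu|\nabla X|^2\bigr)\Bigr)\ud t+\eps\la f'(X),\ud W\ra .
\]
\item If $Z$ is adapted and $U$-valued, with paths in $W^{1,2}(s,T;H)\cap L^2(s,T;H^1)$, then on $[s,T]$,
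\[
\ud\la X,Z\ra\geq\bigl(\la X,\dot Z\ra+\la g,Z\ra-\nu\la\nabla X,\nabla Z\ra\bigr)\ud t+\eps\la Z,\ud W\ra .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The process $X^\delta:=e^{\delta\Delta}X$ is a $U$-valued continuous semimartingale in every $H^s$, so the usual It\^o formula applies to it.

In the expansion of $\|X^\delta\|^2$, the reflection contributes $2\int\la e^{2\delta\Delta}X,\ud\eta\ra$, which vanishes as $\delta\to0$. Monotone convergence gives the $H^1$ regularity and (a). For (b), take $\delta=\varrho/2$, drop this non-negative contribution and subtract the result from (a). For (d), the contribution of $\eta$ to $\la X^\delta,Z\ra$ is $\int\la e^{\delta\Delta}Z,\ud\eta\ra\geq0$, and we let $\delta\to0$.

For (c), put $\ell:=\|f''\|_\infty$. Both $\ell X^\delta\pm f'(X^\delta)$ belong to $U$, so
\[
\Bigl|\int_0^t\la e^{\delta\Delta}f'(X^\delta),\ud\eta\ra\Bigr|\leq\ell\int_0^t\la e^{2\delta\Delta}X,\ud\eta\ra\longrightarrow0 .
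\]
The other terms converge because $X^\delta\to X$ in $L^2(0,t;H^1)$.
\end{proof}

\subsection{The Deterministic Flows}\label{sub:det}

Fix $\theta\geq0$. Let $\Phi:=\frac\theta2\Ent$ on $U$, with $\Phi:=0$ on $U$ if $\theta=0$, and let $\Phi:=+\infty$ outside $U$. For $\nu\in(0,1]$, let $\Psi_\nu(u):=\Phi(u)+\frac\nu2\|\nabla u\|^2$ on $H^1$ and $\Psi_\nu:=+\infty$ elsewhere. Set $\Psi_0:=\Phi$. These functions are convex and lower semicontinuous on $H$, and $\Psi_1(e_1)<\infty$. Moreover,
\begin{equation}\label{eq:dense}
\text{every $v\in\dom\Phi$ is the limit of a sequence $v_n\in U\cap H^1$ with $\Phi(v_n)\to\Phi(v)$.}
\end{equation}
Indeed, $\nabla e^{s\Delta}v\to\nabla v$ a.e.\ as $s\to0$, and $|\nabla(e^{s\Delta}v+\delta e_1)|\geq\delta|\nabla e_1|$. By Fatou's lemma,
$\limsup_{s\to0}\Phi(e^{s\Delta}v+\delta e_1)\leq\Phi(v+\delta e_1)\leq\Phi(v)$.
The same approximations show that $\dom\Psi_\nu$ is dense in $U$.

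We recall the following from \cite[Theorem 3.6, Lemmas 3.1 and 3.3]{Brezis}. For $u\in U$ and $g\in L^2(0,T;H)$, there is a unique path $Y=Y^\nu(u,g)$ in $C([0,T];U)\cap W^{1,2}_{\rm loc}((0,T];H)$ with
\[
Y_0=u,\qquad g_t-\dot Y_t\in\partial\Psi_\nu(Y_t)\quad\text{for a.e.\ }t .
\]
The function $\Psi_\nu(Y)$ is integrable and locally absolutely continuous on $(0,T]$, with derivative $\la g-\dot Y,\dot Y\ra$. If $\Psi_\nu(u)<\infty$, it is absolutely continuous on $[0,T]$ and $\dot Y\in L^2(0,T;H)$. Furthermore,
\begin{equation}\label{eq:contr}
\|Y^\nu_t(u,g)-Y^\nu_t(u',g')\|\leq\|u-u'\|+\int_0^t\|g-g'\|\,\ud r .
\end{equation}
Integrate the two relations
\[
\tfrac12\tfrac{\ud}{\ud t}\|Y-e_1\|^2+\Psi_\nu(Y)\leq\Psi_1(e_1)+\la g,Y-e_1\ra,\qquad
t\|\dot Y\|^2+t\tfrac{\ud}{\ud t}\Psi_\nu(Y)=t\la g,\dot Y\ra .
\]
If $\|u\|+\|g\|_{L^2(0,T;H)}\leq R$, this gives, uniformly in $\nu\in[0,1]$,
\begin{equation}\label{eq:apriori}
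\sup_{t\leq T}\|Y_t\|+\sup_{0<t\le T}t\Psi_\nu(Y_t)+\int_0^T\bigl(\nu\|\nabla Y_t\|^2+t\|\dot Y_t\|^2\bigr)\ud t\leq C_{R,T}.
\end{equation}

Given a Lipschitz map $b:U\to H$, we write $Z=Z^\nu(u,h)$ for the solution of $Z=Y^\nu(u,b(Z)+h)$. It exists by Picard iteration. By Gronwall's lemma, it is Lipschitz in $(u,h)$, uniformly in $\nu$, and it satisfies \eqref{eq:apriori}.

By \eqref{eq:dense}, $\Psi_\nu$ converges to $\Phi$ in the sense of Mosco as $\nu\to0$. This implies convergence of the resolvents \cite[Theorem 3.66]{Attouch}, and hence uniform convergence of $Y^\nu(u,g)$ to $Y^0(u,g)$ \cite[Theorem 3.16]{Brezis}. By \eqref{eq:contr} and Gronwall's lemma,
\begin{equation}\label{eq:stab}
\lim_{\nu\to0}\,\sup_{t\leq T}\|Z^\nu_t(u,h)-Z^0_t(u,h)\|=0 .
\end{equation}

\begin{lemma}\label{lem:sub}
Let $\xi\in\partial\Psi_\nu(y)$ and $z\in U$, with $z\in H^1$ if $\nu>0$. Then
\[
\la\xi,z\ra\leq-\frac\theta2\int_\bS\frac{|\nabla z|}{|\nabla y|}\,\ud x+\nu\la\nabla y,\nabla z\ra ,
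\]
with equality if $y-z\in U$. A term whose coefficient $\theta$ or $\nu$ vanishes is read as zero.
\end{lemma}

\begin{proof}
We have $t\la\xi,z\ra\leq\Psi_\nu(y+tz)-\Psi_\nu(y)$ and $|\nabla(y+tz)|=|\nabla y|+t|\nabla z|$. Divide by $t$ and use monotone convergence as $t\downarrow0$. If $y-z\in U$, then $|\nabla z|\leq|\nabla y|$ and $y-tz\in U$ for $t\in[0,1]$. The same computation with $y-tz$ gives the reverse inequality.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $\nu_n\to0$, let $(u_n)$ be bounded in $U$ and let $g^n\rightharpoonup g$ in $L^2(0,T;H)$. Set $Y^n:=Y^{\nu_n}(u_n,g^n)$. Along a subsequence, $Y^n_t\rightharpoonup Y_t$ for every $t\in(0,T]$ and $\dot Y^n\rightharpoonup\dot Y$ in $L^2(s,T;H)$ for every $s>0$. The limit satisfies $g-\dot Y\in\partial\Phi(Y)$ a.e.
\end{lemma}

\begin{proof}
Compactness follows from \eqref{eq:apriori}. Put $\xi^n:=g^n-\dot Y^n$ and $\xi:=g-\dot Y$. Let $v\in H^1\cap\dom\Phi$ and $\pi_m(y):=(y\wedge m)\vee(-m)$. Lemma \ref{lem:sub} and the inequality $r\geq1+\log r$ give
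\[
\la\xi^n,v\ra\leq-\tfrac\theta2+\Phi(v)-\Phi(Y^n)+\nu_n\la\nabla Y^n,\nabla v\ra,\qquad
\la\xi^n,\pi_m(Y^n)\ra\geq-\tfrac\theta2 .
\]
Integrate over $[s,t]\subset(0,T]$ and let $n\to\infty$. The viscous term is $O(\sqrt{\nu_n})$, the function $\Phi$ is weakly lower semicontinuous, and $\pi_m(Y^n)\to\pi_m(Y)$ strongly. Letting $m\to\infty$ and subtracting, we obtain
\[
\int_s^t\la\xi,v-Y\ra\,\ud r\leq\int_s^t\bigl(\Phi(v)-\Phi(Y)\bigr)\ud r .
\]
We conclude by \eqref{eq:dense} and the separability of the graph of $\Phi$.
\end{proof}

\section{Exponential Ergodicity}\label{sec:erg}

\subsection{Main Statement}

In this section only, $\eps=\nu=1$. As in \cite{DH2}, the $\lambda_k$ are positive and comparable to $k^{-\lambda}$ for large $k$, with $\lambda\in(1/2,1)$.

\begin{assumption}\label{ass:erg}
The drift $F:U\to H$ is Borel and satisfies
\[
\|F(u)\|^2\leq C(1+\|u\|^2)\ \text{ on }U,\qquad\|\nabla F(u)\|^2\leq C(1+\|\nabla u\|^2)\ \text{ on }U\cap H^1 .
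\]
Moreover, for some $c>0$ and $p\in\{1,2\}$,
\begin{equation}\label{eq:conf}
\la F(u),u\ra-\|\nabla u\|^2\leq C-c\|u\|^p,\qquad u\in U\cap H^1 .
\end{equation}
\end{assumption}

Under the two growth conditions, the equation with forcing $F(X)$ has a solution, unique in law, obtained by a Girsanov transform of the driftless one \cite[Theorem 2.6]{DH2}. Let $P_t(u,\cdot)$ denote its transition kernels.

\begin{theorem}\label{thm:erg}
Let Assumption \ref{ass:erg} hold. Set $\cV(u):=1+\|u\|^2$ if $p=2$, and $\cV(u):=\exp(c\sqrt{1+\|u\|^2})$ if $p=1$. There are a unique invariant probability measure $\mu_{\rm inv}$ and constants $C,\gamma>0$ such that
\[
d_{\rm TV}\bigl(P_t(u,\cdot),\mu_{\rm inv}\bigr)\leq Ce^{-\gamma t}\,\cV(u),\qquad u\in U,\ t\geq0 .
\]
\end{theorem}

\begin{remark}
By Poincar\'e's inequality, \cite[Assumption 3.1]{DH2} implies \eqref{eq:conf} with $p=2$. Theorem \ref{thm:erg} thus contains \cite[Theorem 3.5]{DH2}, and shows that the bounded oscillation hypothesis made there is unnecessary. New examples are $F(u)=-(1+\mathbf 1_E(u))u$ for an arbitrary Borel set $E$, and the bounded drift $F(u)=-\mathrm{sign}(\la u,e_0\ra)e_0$.
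\end{remark}

\subsection{Proof by Comparison with a Linear Drift}

As in \cite{DH2}, we use Harris' theorem in the form of \cite{HMS}, recalled in \cite[Theorem 3.13]{DH2}. It gives the conclusion under two conditions. The first is $P_t\cV\leq Ce^{-\gamma t}\cV+C$. The second is that, for each $R$, there are $T,c_0>0$ with
\[
d_{\rm TV}\bigl(P_T(u,\cdot),P_T(v,\cdot)\bigr)\leq1-c_0\qquad\text{whenever }\|u\|,\|v\|\leq R .
\]

\step{First}
By Lemma \ref{lem:ito}(a) and \eqref{eq:conf}, the drift of $\cV(X)$ is at most $C-2c\cV(X)$ if $p=2$. If $p=1$, it is at most
\[
c\,\cV(X)\Bigl(\frac{C}{\sqrt{1+\|X\|^2}}-c+\frac c2\Bigr)\leq C'-\frac{c^2}4\cV(X).
\]
The first condition follows by localisation and Fatou's lemma.

\step{Second}
Let $\bP^u$ and $\bQ^u$ be the laws on $[0,T]$ of the solutions started from $u$ with forcings $F(X)$ and $-X$, respectively. By \cite[Lemma 3.9]{DH2}, the terminal marginals satisfy $d_{\rm TV}(\bQ^u_T,\bQ^v_T)\leq Ce^{-T}\|u-v\|$ for $T\geq2$. Choose $T$ so that this is at most $1/2$ for $\|u\|,\|v\|\leq R$. Since $\lambda<1$, the Girsanov formula and Lemma \ref{lem:ito}(a) give
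\[
\cH(\bQ^u|\bP^u)=\frac12\E^{\bQ^u}\!\!\int_0^T\|\Lambda^{-1}(F(X)+X)\|^2\ud t
\leq C\,\E^{\bQ^u}\!\!\int_0^T\bigl(1+\|X\|^2+\|\nabla X\|^2\bigr)\ud t\leq C_{R,T}.
\]
For a Borel set $E\subset U$, we have $\bQ^u_T(E^c)+\bQ^v_T(E)\geq1/2$, so one of the two terms is at least $1/4$. By \eqref{eq:entineq},
\[
P_T(u,E^c)+P_T(v,E)\geq c_0:=\exp\bigl(-4(C_{R,T}+\log2)\bigr).
\]
Thus $P_T(u,E)-P_T(v,E)\leq1-c_0$, which is the second condition. \qed

\section{Vanishing Viscosity and Large Deviations}\label{sec:ldp}

\subsection{Assumptions and Main Statement}

From now on, $\nu=\nu_\eps>0$ and $\lambda_k=\lambda_k^\eps$ depend on $\eps$, which may be restricted to a sequence tending to zero. The next assumption is in force for the rest of the paper.

\begin{assumption}\label{ass:scal}
As $\eps\to0$:
\begin{enumerate}[(i)]
\item $\lambda_k^\eps\in[0,1]$ and $\lambda^\eps_k\to1$ for each $k$;
\item $\theta_\eps\to\theta\in[0,\infty)$;
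\item there are $N_\eps\geq1$ with $\nu_\eps N_\eps\to0$ and $\eps^2\sum_{k>N_\eps}(\lambda_k^\eps)^2\to0$.
\end{enumerate}
\end{assumption}

If $\theta=0$, item (iii) only says that $\nu_\eps\to0$. The functions $\Phi$ and $\Psi_\nu$ are those associated with this value of $\theta$. We put
\[
J(h):=\frac12\int_0^T\|h_t\|^2\,\ud t .
\]
A solution of \eqref{eq:main} is a solution with forcing $-\DV(X^\eps)$. Under the hypotheses of \cite{DH2} it exists and is unique in law. Our statements apply to every solution and do not use uniqueness.

\begin{theorem}\label{thm:ldp}
Let $b:=-\DV$ be Lipschitz on $U$, let $T>0$, and let $X^\eps$ solve \eqref{eq:main} with $X_0^\eps=u\in U$.
\begin{enumerate}[\rm1.]
\item $\sup_{t\leq T}\|X^\eps_t-Z^0_t(u,0)\|\to0$ in probability.
\item If $\DV$ is also weakly sequentially continuous, then $(X^\eps)$ satisfies a large deviation principle in $C([0,T];L^1(\bS))$, with speed $\eps^{-2}$ and good rate function
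\[
I(z):=\inf\bigl\{J(h):\ z=Z^0(u,h)\bigr\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\theta>0$ and $\xi\in\partial\Phi(y)$. Apply Lemma \ref{lem:sub} to $z=y$ and to $z=\frac12y+tf'(y)$ with $t$ small. This gives $\la\xi,f'(y)\ra=-\frac\theta2\int_\bS f''(y)$. Hence the laws $\mu_t$ of $Z_t=Z_t^0(u,h)$ solve
\[
\partial_t\mu=\tfrac\theta2\partial_y^2\mu-\partial_y(v\mu),\qquad v_t\circ Z_t=h_t-\DV(Z_t).
\]
So $\eps^{-2}I$ has the form of the action of Dawson and G\"artner \cite{DG1} for $\theta\eps^{-2}$ particles, each driven by a private noise of variance $\theta$.
\end{remark}

\subsection{Comparison with the Entropic Flow}

\begin{proposition}\label{prop:shadow}
Let $\eps_n\to0$, and let $X^n$ be a solution with parameter $\eps_n$ and forcing $g^n$, each on its own probability space. Assume that $\|X^n_0\|^2+J(g^n)$ is tight. Then, with $\nu_n:=\nu_{\eps_n}$,
\[
\sup_{t\leq T}\bigl\|X^n_t-Y^{\nu_n}_t(X_0^n,g^n)\bigr\|\longrightarrow0\quad\text{in probability.}
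\]
\end{proposition}

We first isolate a regularity property of Fokker--Planck equations. Its proof is the classical entropy dissipation argument.

\begin{lemma}\label{lem:FP}
Let $\theta>0$ and $g\in L^2(0,T;H)$. Let $X:(0,T]\to U$ be bounded and weakly continuous, and assume that, for every $f\in C_c^\infty(\bR)$,
\begin{equation}\label{eq:FP}
\frac{\ud}{\ud t}\int_\bS f(X_t)=\la g_t,f'(X_t)\ra+\frac\theta2\int_\bS f''(X_t)
\end{equation}
in the sense of distributions. Then $X\in W^{1,2}_{\rm loc}((0,T];H)$ and $g-\dot X\in\partial\Phi(X)$ a.e.
\end{lemma}

\begin{proof}
Let $\phi_\delta$ be the centred Gaussian density of variance $\delta$, and set
\[
\rho^\delta_t(y):=\int_\bS\phi_\delta(y-X_t(x))\,\ud x,\qquad j_t^\delta(y):=\int_\bS g_t(x)\phi_\delta(y-X_t(x))\,\ud x .
\]
Then $\partial_t\rho^\delta=\frac\theta2\partial_y^2\rho^\delta-\partial_yj^\delta$. By the Cauchy--Schwarz inequality, $\int(j_t^\delta)^2/\rho_t^\delta\leq\|g_t\|^2$. Let
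\[
\mathcal E_t:=\int\rho_t^\delta\log\rho_t^\delta,\qquad\mathcal I_t:=\int(\partial_y\rho_t^\delta)^2/\rho_t^\delta\leq1/\delta .
\]
We integrate by parts with a cut-off in $y$, which can be removed because $|\log\rho^\delta|\leq C_\delta(1+y^2)$. This gives
\[
\dot{\mathcal E}_t\leq-\tfrac\theta2\mathcal I_t+\|g_t\|\sqrt{\mathcal I_t}\leq-\tfrac\theta4\mathcal I_t+\|g_t\|^2/\theta .
\]
Also, $-C\leq\mathcal E_t\leq\|\rho^\delta_t\|_\infty\leq\sqrt{\mathcal I_t}$, with $C$ independent of $\delta\leq1$. Therefore
\[
\tfrac{\ud}{\ud t}(t^2\mathcal E_t)\leq-\tfrac\theta8t^2\mathcal I_t+(8+T^2\|g_t\|^2)/\theta ,
\]
and $\int_0^Tt^2\mathcal I_t\,\ud t$ is bounded uniformly in $\delta$. The Fisher information is lower semicontinuous. So, for a.e.\ $t$, the measure $\mu_t:=\mu_{X_t}$ has a density $\rho_t\in W^{1,1}(\bR)$, and $\int_0^Tt^2\int(\rho_t')^2/\rho_t\,\ud y\,\ud t<\infty$.

Let $v_t(X_t)$ be the conditional expectation of $g_t$ given $X_t$ on $\bS$. By \eqref{eq:FP}, $(\mu_t)$ solves the continuity equation with velocity $v-\frac\theta2\rho'/\rho$. This velocity is square integrable with respect to $\mu_t\,\ud t$ away from $t=0$. By \cite[Theorem 8.3.1]{AGS}, the curve is then locally absolutely continuous in $\mathcal P_2(\bR)$ with square integrable speed. In other words, $X\in W^{1,2}_{\rm loc}((0,T];H)$.

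Now \eqref{eq:FP} reads
\[
\bigl\la g-\dot X-\tfrac\theta2(\rho'/\rho)(X),f'(X)\bigr\ra=0 .
\]
As $\mu_t$ has no atoms, $X_t$ is injective on $(0,1/2)$, and the functions $f'(X_t)$ are dense in $H$. Thus $g-\dot X=\frac\theta2(\rho'/\rho)(X)$. Finally, $\rho'/\rho$ belongs to the Wasserstein subdifferential of the entropy, which is displacement convex \cite[Section 10.1.1 and Theorem 10.4.6]{AGS}. This means that $\Ent(w)\geq\Ent(X_t)+\la(\rho_t'/\rho_t)(X_t),w-X_t\ra$ for all $w\in U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shadow}]
Write $Y^n:=Y^{\nu_n}(X^n_0,g^n)$ and $\xi^n:=g^n-\dot Y^n$. By \eqref{eq:contr}, $Y^n$ is adapted. We drop the index $n$ in the first three steps.

\step{First}
\textit{A pathwise inequality.}
Let $\chi:\bS\to[0,1]$ be smooth and symmetric, and vanish near $0$ and $1/2$. Define bounded operators on $H$ by
\[
Lu(x):=\chi(x)u(x)-\int_0^{|x|}\chi'(y)u(y)\,\ud y,\qquad M:=\mathrm{Id}-L .
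\]
The derivatives of $Lu$ and $Mu$ are those of $u$ multiplied by $\chi$ and $1-\chi$. Hence $L$ and $M$ both preserve $U$. Moreover, $L$ differs from multiplication by $\chi$ by a compact operator. Therefore
\begin{equation}\label{eq:compact}
u_n\in U,\ u_n\rightharpoonup u\quad\Longrightarrow\quad Lu_n\to Lu\ \text{ and }\ L^*u_n\to L^*u\ \text{ strongly.}
\end{equation}

We use the identity
\[
\tfrac12\|X-Y\|^2+\la X,LY\ra=\tfrac12\|X\|^2+\tfrac12\|Y\|^2-\la X,MY\ra .
\]
By Lemma \ref{lem:ito}(a), and Lemma \ref{lem:ito}(d) with $Z=MY$, the differential of this quantity at positive times is at most $\eps\la X-MY,\ud W\ra+R\,\ud t$, where
\[
R:=\la g,X-MY\ra+\la Y-M^*X,\dot Y\ra+\tfrac12\theta_\eps-\nu\|\nabla X\|^2+\nu\la\nabla X,(1-\chi)\nabla Y\ra .
\]
Substituting $g=\dot Y+\xi$, the first two terms of $R$ become
\[
\la L^*X+LY,\dot Y\ra+\la\xi,LX\ra+\la\xi,MX\ra-\la\xi,MY\ra .
\]
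By Lemma \ref{lem:sub},
\[
\la\xi,MX\ra\leq\nu\la\nabla X,(1-\chi)\nabla Y\ra,\qquad
-\la\xi,MY\ra=\frac\theta2\int_\bS(1-\chi)-\nu\int_\bS(1-\chi)|\nabla Y|^2 .
\]
The terms containing $\nu$ add up to at most $-\nu\int_\bS(1-\chi)|\nabla(X-Y)|^2\leq0$. So, for $0<s<t\leq T$,
\begin{equation}\label{eq:key}
\begin{split}
\Bigl[\tfrac12\|X-Y\|^2+\la X,LY\ra\Bigr]_s^t\leq{}&\int_s^t\bigl(\la L^*X+LY,\dot Y\ra+\la\xi,LX\ra\bigr)\ud r\\
&+\frac{t-s}2\Bigl(\theta_\eps+\theta\int_\bS(1-\chi)\Bigr)+\eps\int_s^t\la X-MY,\ud W\ra .
\end{split}
\end{equation}

\step{Second}
\textit{Reduction to deterministic sequences.}
Apply Lemma \ref{lem:ito}(a) up to the exit time of $X$ from a large ball. The stochastic integral then has a bracket of order $\eps^2$. It follows that $\sup_{t\le T}\|X_t\|$ and $\nu\int_0^T\|\nabla X\|^2\ud t$ are tight. By \eqref{eq:apriori}, so is $\sup_{t\le T}\|Y_t\|$.

Every stochastic integral in this proof has the form $\eps\int\la Z,\ud W\ra$ with $\sup_t\|Z_t\|$ tight, and so tends to zero uniformly in probability. Only countably many are needed. Indeed, $\chi$ will be $0$ or a member of a sequence increasing to $1$ a.e., and $f$ will range over a countable subset of $C_c^\infty(\bR)$ that is dense for the $C^2$ norm.

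Suppose the proposition is false. Then $\sup_t\|X_t-Y_t\|>\delta$ with probability at least $\delta$, for some $\delta>0$ and along a subsequence. By a diagonal argument, we can choose one sample point in each of these events so that the following hold along the chosen points:
\begin{itemize}
\item the almost sure relations of Lemma \ref{lem:ito} and \eqref{eq:key} are valid;
\item $\sup_t\|X_t\|$, $J(g)$ and $\nu\int_0^T\|\nabla X\|^2\ud t$ are bounded;
\item each of the stochastic integrals tends to zero uniformly.
\end{itemize}
We work with these deterministic sequences, and it suffices to prove $\sup_t\|X_t-Y_t\|\to0$ along a further subsequence.

With $\chi=0$, \eqref{eq:key} gives, uniformly in $0\leq s\leq t\leq T$,
\begin{equation}\label{eq:rough}
\|X_t-Y_t\|^2\leq\|X_s-Y_s\|^2+2\theta(t-s)+o(1).
\end{equation}
This concludes the proof if $\theta=0$. We now assume $\theta>0$.

\step{Third}
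\textit{The viscous term in Lemma \ref{lem:ito}(c) vanishes.}
Take $\varrho:=\nu\min(\sqrt\nu,1/N_\eps)$ and $A:=\mathrm{Id}-e^{\varrho\Delta}$. By Assumption \ref{ass:scal}(iii),
\[
\varrho/\nu\to0,\qquad\nu^2/\varrho\to0,\qquad\varrho N_\eps^2\to0 .
\]
Since $A^2\leq A\leq-\varrho\Delta$,
\[
\int_0^T\|AX\|^2\ud t\leq\int_0^T\la X,AX\ra\,\ud t\leq\frac\varrho\nu\;\nu\!\int_0^T\|\nabla X\|^2\ud t\longrightarrow0 .
\]
The sum in Lemma \ref{lem:ito}(b) is at most $4\pi^2\varrho N_\eps^2\theta_\eps+\eps^2\sum_{k>N_\eps}\lambda_k^2$, which also tends to zero. Applying that inequality to $t\la X_t,AX_t\ra$, we find
\[
2\nu\int_0^Tt\|A\nabla X\|^2\ud t\leq\int_0^T\bigl(\la X,AX\ra+2T\|g\|\,\|AX\|\bigr)\ud t+o(1)\longrightarrow0 .
\]

Since $X_t$ is monotone on each half of the circle, $\int_\bS|f''(X)|\,|\nabla X|\leq2\|f''\|_{L^1(\bR)}$. We also have $\|e^{\varrho\Delta}w\|_\infty\leq C\varrho^{-1/4}\|w\|$ for $w\in L^2(\bS)$. Write one factor $\nabla X$ as $A\nabla X+e^{\varrho\Delta}\nabla X$. For each $s>0$, this gives
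\begin{equation}\label{eq:visc}
\begin{split}
\nu\int_s^T\!\!\int_\bS|f''(X)|\,|\nabla X|^2\,\ud x\,\ud t
&\leq C_f\,\nu\int_s^T\bigl(\|\nabla X\|\,\|A\nabla X\|+\varrho^{-1/4}\|\nabla X\|\bigr)\ud t\\
&\leq o(1)+C(\nu^2/\varrho)^{1/4}\longrightarrow0 .
\end{split}
\end{equation}

\step{Fourth}
\textit{The weak limits coincide.}
Extract a subsequence such that $g^n\rightharpoonup g$, and such that Lemma \ref{lem:closure} provides a limit $Y$ of $Y^n$. Put $\xi:=g-\dot Y\in\partial\Phi(Y)$. Since $e_k^2=1+\cos(4\pi k\,\cdot)$ for $k\geq1$, we have $\|q_\eps-\theta_\eps\|^2\leq\eps^2\theta_\eps$. Hence $q_\eps\to\theta$ in $H$.

By Lemma \ref{lem:ito}(c) and \eqref{eq:visc}, the functions $t\mapsto\int_\bS f(X^n_t)$ are, up to $o(1)$, uniformly $\frac12$-H\"older on each $[s,T]$ with $s>0$. After a further extraction, $X^n_t\rightharpoonup X_t$ for all $t\in(0,T]$, with $X$ bounded and weakly continuous. The convergence also holds a.e.\ on $\bS$, so $f'(X^n)$ and $f''(X^n)$ converge strongly in $L^2(0,T;H)$. Thus $X$ satisfies \eqref{eq:FP}, and Lemma \ref{lem:FP} gives $g-\dot X\in\partial\Phi(X)$.

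By monotonicity of $\partial\Phi$, the function $t\mapsto\|X_t-Y_t\|$ is non-increasing on $(0,T]$. By \eqref{eq:rough} and weak lower semicontinuity, $\|X_t-Y_t\|^2\leq2\theta t$. Hence $X=Y$.

\step{Fifth}
\textit{Strong convergence.}
We pass to the limit in \eqref{eq:key}, using \eqref{eq:compact}. First, $\la X^n_t,LY^n_t\ra\to\la Y_t,LY_t\ra$. Next,
\[
\int_s^t\la L^*X^n+LY^n,\dot Y^n\ra\,\ud r\longrightarrow\int_s^t\la(L^*+L)Y,\dot Y\ra\,\ud r=\bigl[\la Y,LY\ra\bigr]_s^t ,
\]
so these two contributions cancel. Finally, by the equality case of Lemma \ref{lem:sub},
\[
\int_s^t\la\xi^n,LX^n\ra\,\ud r\longrightarrow\int_s^t\la\xi,LY\ra\,\ud r=-\frac\theta2(t-s)\int_\bS\chi .
\]
Bounding the term at time $s$ by \eqref{eq:rough}, we are left with
\[
\limsup_n\tfrac12\|X_t^n-Y_t^n\|^2\leq\theta s+\theta T\int_\bS(1-\chi).
\]
Let $s\downarrow0$ and $\chi\uparrow1$. Then $\|X^n_t-Y^n_t\|\to0$ for each $t$, and \eqref{eq:rough} makes the convergence uniform.
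\end{proof}

\subsection{Uniform Large Deviation Estimates}

Let $\cO$ be either $U$ or a relatively open ball of $U$. Let $F:U\to H$ be Borel with linear growth, and let $b:U\to H$ be Lipschitz with $b=F$ on $\cO$. For a solution $X$ with forcing $F(X)$, let $\tau$ be its exit time from $\cO$, and set
\[
d(h):=\sup_{t\leq T\wedge\tau}\|X_t-Z_t^{\nu_\eps}(X_0,h)\| .
\]
The passage from controlled equations to exponential estimates follows the variational approach of \cite{BD}. The construction of the control in the proof below is that of L\'eonard \cite{Leo}.

\begin{proposition}\label{prop:unif}
Fix $T,R,c,\delta>0$ and $h\in L^2(0,T;H)$. For $\eps$ small enough, every solution with forcing $F(X)$, $X_0\in\cO$ and $\|X_0\|\leq R$ satisfies:
\begin{enumerate}[\rm(i)]
\item $\bP(d(0)\leq\delta)\geq1-\delta$;
\item $\bP(d(h)\leq\delta)\geq\exp(-(J(h)+\delta)/\eps^2)$;
\item $\bP\bigl(\inf_{J(h')\leq c}d(h')\geq\delta\bigr)\leq\exp(-(c-\delta)/\eps^2)$.
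\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to argue along arbitrary sequences of solutions with $\eps\to0$. We begin with the following claim:
\begin{equation}\label{eq:claim}
\text{if $X$ has forcing $F(X)+h'$ and $J(h')$ is tight, then $d(h')\to0$ in probability.}
\end{equation}
By Lemma \ref{lem:ito}(a), stopping and Gronwall's lemma, $\sup_{t\le T}\|X_t\|$ is tight. So Proposition \ref{prop:shadow} applies, with $Y:=Y^{\nu_\eps}(X_0,F(X)+h')$. For $Z:=Z^{\nu_\eps}(X_0,h')$ and $t\leq\tau$, \eqref{eq:contr} gives $\|Y_t-Z_t\|\leq\int_0^t\|b(X)-b(Z)\|\,\ud r$. Gronwall's lemma proves \eqref{eq:claim}, and (i) is the case $h'=0$.

For (ii), let $\bQ$ be the Cameron--Martin transform of $\bP$ under which $B^k$ has drift $\la h,e_k\ra/\eps$. Then $\cH(\bQ|\bP)=J(h)/\eps^2$, and under $\bQ$ the forcing is $F(X)+\Lambda h$. As $\Lambda h\to h$ in $L^2(0,T;H)$, \eqref{eq:claim} gives $\bQ(d(h)\leq\delta)\to1$. We conclude by \eqref{eq:entineq}.

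Suppose that (iii) fails along a sequence, and call $E$ the event in question. Let $\bQ:=\bP(\cdot\,|E)$, so that $\cH:=\cH(\bQ|\bP)\leq(c-\delta)/\eps^2$. Let $\varphi$ be a bounded simple predictable process with finitely many non-zero modes, and put $m(\varphi):=\sum_k\int_0^T\la\varphi,e_k\ra\,\ud B^k$. Since $\E^{\bP}[e^{m(\varphi)-J(\varphi)}]=1$, the variational formula for the entropy gives
\[
\E^\bQ[m(\varphi)]\leq\cH+\E^\bQ[J(\varphi)].
\]
Optimising over multiples of $\varphi$, we get $|\E^\bQ[m(\varphi)]|^2\leq4\cH\,\E^\bQ[J(\varphi)]$. The Riesz theorem then provides a predictable $H$-valued process $h'$ with
\[
\E^\bQ[m(\varphi)]=\eps^{-1}\E^\bQ\int_0^T\la\varphi,h'\ra\,\ud t,\qquad\E^\bQ[J(h')]\leq\eps^2\cH\leq c-\delta .
\]
The processes $B^k-\eps^{-1}\int_0^\cdot\la h',e_k\ra\,\ud t$ are therefore continuous $\bQ$-martingales on $[0,T]$. By L\'evy's theorem, they are independent Brownian motions. So $X$ has forcing $F(X)+\Lambda h'$ under $\bQ$, and $d(\Lambda h')\to0$ in $\bQ$-probability by \eqref{eq:claim}. But $\bQ(J(\Lambda h')\leq c)\geq\delta/c$ by Markov's inequality. This contradicts $\bQ(E)=1$.
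\end{proof}

\subsection{Proof of Theorem \ref{thm:ldp}}

Take $\cO=U$. Item 1 and the lower bound in item 2 follow from \eqref{eq:stab} and Proposition \ref{prop:unif}(i) and (ii).

For the rest, let $h_n\rightharpoonup h$ and $\nu_n\to0$, with $\nu_n\geq0$. We claim that $Z^n:=Z^{\nu_n}(u,h_n)$ converges to $Z^0(u,h)$ in $C([0,T];L^1(\bS))$. The paths $Z^n$ are equicontinuous in $H$. Away from $t=0$, this is \eqref{eq:apriori}. Near $t=0$, it follows from
\[
\|Z_t^n-u\|\leq\|Y^{\nu_n}_t(u,0)-u\|+C\sqrt t
\]
and the uniform convergence of $Y^{\nu_n}(u,0)$. Along a subsequence, $Z^n$ thus converges to some $Z$, weakly in $H$ at each time and uniformly in $L^1$. By weak continuity, $b(Z^n)+h_n\rightharpoonup b(Z)+h$. Lemma \ref{lem:closure} identifies $Z$ with $Z^0(u,h)$, which proves the claim.

With $\nu_n=0$, the claim shows that $I$ has compact level sets. Now let $\mathcal C$ be closed and $0<c<\inf_{\mathcal C}I$. By the claim, for small $\delta$ and $\eps$, all the paths $Z^{\nu_\eps}(u,h)$ with $J(h)\leq c$ are at distance at least $\delta$ from $\mathcal C$. Proposition \ref{prop:unif}(iii) gives $\bP(X^\eps\in\mathcal C)\leq e^{-(c-\delta)/\eps^2}$. \qed

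\section{Metastability}\label{sec:meta}

\subsection{Assumptions and Main Statement}

Fix $u_0\in U$ and $a>0$. Let
\[
\cO:=\{u\in U:\|u-u_0\|<a\},\qquad\partial\cO:=\{u\in U:\|u-u_0\|=a\},\qquad G:=V+\Phi ,
\]
and let $\tau_\eps$ be the exit time of $X^\eps$ from $\cO$.

\begin{assumption}\label{ass:well}
\leavevmode
\begin{enumerate}[(i)]
\item $V$ is continuously differentiable on $U$. The map $\DV$ has linear growth and is Lipschitz on $\cO$.
\item $G$ has a local minimiser $u_*\in\cO$, with $G(u_*)<\infty$.
\item A sequence $(u_n)$ in $\overline\cO$ converges to $u_*$ whenever
\begin{equation}\label{eq:PS}
\limsup_n\bigl\{\la\DV(u_n),u_n-v\ra+\Phi(u_n)-\Phi(v)\bigr\}\leq0\qquad\text{for all }v\in\dom\Phi .
\end{equation}
\end{enumerate}
\end{assumption}

Item (iii) is a Palais--Smale condition: almost critical points of $G$ in $\overline\cO$ must be close to $u_*$. Define the mountain pass level and the depth of the well by
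\[
\Gamma:=\inf\Bigl\{\sup_sG(\gamma_s):\gamma\in C([0,1];\overline\cO),\ \gamma_0=u_*,\ \gamma_1\in\partial\cO\Bigr\},\qquad D:=\Gamma-G(u_*).
\]
Let $\cB$ be the set of $u\in\cO$ for which the gradient flow $Z^0(u,0)$ never leaves $\cO$. Here $b$ is any Lipschitz extension of $-\DV|_\cO$; the set $\cB$ does not depend on this choice.

\begin{theorem}\label{thm:arr}
Under Assumptions \ref{ass:scal} and \ref{ass:well}, we have $0<D<\infty$. If $X^\eps$ solves \eqref{eq:main} with $X^\eps_0=u\in\cB$, then
\[
\lim_{\eps\to0}\eps^2\log\E[\tau_\eps]=2D,\qquad\text{and}\qquad\eps^2\log\tau_\eps\to2D\ \text{ in probability.}
\]
\end{theorem}

We now specialise to the parameters of \cite[Section 4.2]{DH2}:
\begin{equation}\label{eq:DHnoise}
\nu_\eps=\eps^{2\alpha},\qquad
(\lambda^\eps_k)^2=\begin{cases}\vartheta_1&\text{if }k\leq\eps^{-\beta},\\ \vartheta_2&\text{if }\eps^{-\beta}<k\leq\psi\eps^{-\beta},\\ k^{-2\lambda}&\text{if }k>\psi\eps^{-\beta},\end{cases}
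\end{equation}
with $\alpha,\beta>0$, $\psi>1$, $\lambda>1/2$ and $0<\vartheta_2\leq\vartheta_1$. The bounds \eqref{eq:old} are proved there for $\alpha=\beta=2$, with $\vartheta_2\leq\vartheta_1$ and $\vartheta_1+\psi\vartheta_2$ small.

\begin{corollary}\label{cor:DH}
Consider \eqref{eq:main} with \eqref{eq:DHnoise} and $X_0^\eps=u_0$. Let Assumption \ref{ass:well}(i) hold, and suppose that, for some $\kappa>0$,
\begin{equation}\label{eq:onepoint}
\la\DV(u),u-u_0\ra\geq\kappa\|u-u_0\|^2,\qquad u\in\cO .
\end{equation}
Set $\ell_\eps:=\vartheta_1\eps^2\log\E[\tau_\eps]$ and $D_0:=\inf_{\partial\cO}V-V(u_0)$.
\begin{enumerate}[\rm1.]
\item If $\beta<2$, then $\ell_\eps\to2D_0$.
\item Let $\beta=2$, $\alpha>1$ and $\theta:=\vartheta_1+(\psi-1)\vartheta_2<2\kappa a^2$. If $V$ is strongly convex on $\cO$, then
\[
\ell_\eps\longrightarrow2\Bigl(\inf_{\partial\cO}\bigl(V+\tfrac\theta2\Ent\bigr)-\min_{\overline\cO}\bigl(V+\tfrac\theta2\Ent\bigr)\Bigr).
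\]
\item Let $\beta=2$. For each $\delta>0$, there is $\theta_0>0$ such that $\limsup_{\eps\to0}|\ell_\eps-2D_0|\leq\delta$ whenever $\vartheta_1+(\psi-1)\vartheta_2\leq\theta_0$.
\end{enumerate}
\end{corollary}

\begin{remark}
1. Condition \eqref{eq:onepoint} is the hypothesis on the well made in \cite[Theorem 4.3]{DH2}. That theorem also requires $u_0\in H^1$ and $\DV(u_0)=0$. We need neither.

2. Take $V(u)=\frac\kappa2\|u\|^2$ and $u_0=0$ in item 2 of the corollary. Gaussian laws minimise $\Ent$ at a fixed second moment, so
\[
\lim_{\eps\to0}\ell_\eps=\kappa a^2-\frac\theta2\Bigl(1+\log\frac{2\kappa a^2}\theta\Bigr)<\kappa a^2=2D_0 .
\]
The depth of the potential therefore gives the wrong exponent in the regime of \eqref{eq:old}, even for a quadratic well.

3. Assumption \ref{ass:well} covers many non-convex potentials. Let $V=\frac\kappa2\|\cdot\|^2+V_1$, where $\mathscr DV_1$ is Lipschitz and takes values in a bounded subset of $L^\infty(\bS)$. Then (iii) holds as soon as $u_*$ is the only point $u\in\overline\cO$ with $-\DV(u)\in\partial\Phi(u)$. Indeed, a sequence satisfying \eqref{eq:PS} has a subsequence that converges, weakly and in $L^1$, to some $u\in\dom\Phi$. Taking $v=u$ gives $\limsup\la u_n,u_n-u\ra\leq0$. So the convergence is strong, and $u$ is critical.
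\end{remark}

The proof follows the scheme of Freidlin and Wentzell \cite[Chapter 4]{FW}. Energy estimates that are uniform in $\nu$ replace the compactness arguments used there.

\subsection{The Geometry of the Well}

On the convex set $\overline\cO$, the map $\DV$ is Lipschitz and $|V(v)-V(u)-\la\DV(u),v-u\ra|\leq C\|v-u\|^2$. By the Whitney extension theorem in Hilbert spaces \cite{Wells,ALM}, such a pair $(V,\DV)$ extends from $\overline\cO$ to a function on $H$ with a Lipschitz gradient. From now on, $V$ denotes this extension and $\nabla V$ its gradient. We take $b:=-\nabla V$, and we use Proposition \ref{prop:unif} with $F$ equal to the original drift.

Let $G_\nu:=V+\Psi_\nu\geq G$. For $Z=Z^\nu(u,h)$, put $\sigma:=h-\dot Z\in\nabla V(Z)+\partial\Psi_\nu(Z)$. Then
\begin{equation}\label{eq:energy}
\frac{\ud}{\ud t}G_\nu(Z)=\la\sigma,h-\sigma\ra\leq\min\Bigl(\tfrac14\|h\|^2,\ \tfrac12\|h\|^2-\tfrac12\|\sigma\|^2\Bigr).
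\end{equation}
For $a_1$ near $a$, let $\Gamma(a_1)$ be the mountain pass level of the ball of centre $u_0$ and radius $a_1$. It is non-decreasing in $a_1$.

\begin{lemma}\label{lem:geo}
\leavevmode
\begin{enumerate}[\rm(a)]
\item $-\nabla V(u_*)\in\partial\Phi(u_*)$, $0<D<\infty$, and $\Gamma(\cdot)$ is continuous at $a$.
\item There is $a'>a$ with the following property. For every $r>0$ there is $\varsigma>0$ such that $\|u-u_*\|<r$ whenever
\[
0\leq\nu\leq\varsigma,\qquad\|u-u_0\|\leq a',\qquad\sigma\in\nabla V(u)+\partial\Psi_\nu(u),\qquad\|\sigma\|\leq\varsigma .
\]
\item For $r,c>0$, there is $T>1$ such that the following holds for all small $\nu\geq0$. If $J(h)\leq c$ and $Z=Z^\nu(u,h)$ satisfies $\|Z_t-u_0\|\leq a'$ on $[0,T]$, then $\|Z_t-u_*\|<r$ for some $t\in[1,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Compare $G(u_*)$ with $G(u_*+t(v-u_*))$, use the convexity of $\Phi$, and let $t\downarrow0$. This gives the first assertion.

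Adding a constant $m$ to $u$ leaves $\Phi(u)$ unchanged and, on bounded sets, changes $V(u)$ by $O(|m|)$. For the right sign of $m$, it increases $\|u-u_0\|^2$ by at least $m^2$. Prolonging paths by such translations, we see that $D<\infty$ and $|\Gamma(a_1)-\Gamma|\leq C|a_1-a|^{1/2}$.

Choose $r$ so that $u_*$ minimises $G$ on the closed ball $K$ of $U$ with centre $u_*$ and radius $2r$, and $K\subset\cO$. If $D=0$, the infimum of $G$ on $\{\|u-u_*\|=r\}$ is $G(u_*)$. Ekeland's principle then gives $u_n\in K$ with $\|u_n-u_*\|\to r$ and $G(w)\geq G(u_n)-\|w-u_n\|/n$ for $w\in K$. Taking $w=u_n+t(v-u_n)$ and $t\downarrow0$ yields \eqref{eq:PS}. This contradicts Assumption \ref{ass:well}(iii).

(b) Let $\nu_n\to0$, $\sigma_n\in\nabla V(u_n)+\partial\Psi_{\nu_n}(u_n)$, $\sigma_n\to0$ and $\limsup\|u_n-u_0\|\leq a$. For $v\in H^1\cap\dom\Phi$,
\[
\la\nabla V(u_n),u_n-v\ra+\Phi(u_n)-\Phi(v)\leq\la\sigma_n,u_n-v\ra+\tfrac{\nu_n}2\|\nabla v\|^2\longrightarrow0 .
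\]
By \eqref{eq:dense}, the limit superior of the left side is non-positive for all $v\in\dom\Phi$. For suitable $t_n\to0$, the points $\tilde u_n:=(1-t_n)u_n+t_nu_*$ lie in $\overline\cO$. By convexity, $\Phi(\tilde u_n)\leq\Phi(u_n)+o(1)$. So $(\tilde u_n)$ satisfies \eqref{eq:PS}, and $u_n\to u_*$.

Arguing by contradiction, we obtain $a'>a$ and $\varsigma>0$ for the particular value $r=a-\|u_*-u_0\|$. For this value the conclusion forces $u\in\cO$. A second argument by contradiction then gives every $r$ with the same $a'$.

(c) Otherwise $\|\sigma_t\|>\varsigma$ for a.e.\ $t\in[1,T]$, and \eqref{eq:energy} gives
\[
G_\nu(Z_T)\leq G_\nu(Z_1)+c-\varsigma^2(T-1)/2 .
\]
By \eqref{eq:apriori} on $[0,1]$, $G_\nu(Z_1)$ is bounded above independently of $u$, $h$, $\nu$ and $T$. Since $G$ is bounded below on balls, this is impossible for large $T$.
\end{proof}

The next two lemmas show that the cost of leaving $\cO$ is exactly $2D$.

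\begin{lemma}\label{lem:cost}
For $0<c<2D$, there is $r>0$ such that the following holds for all small $\nu\geq0$ and all $T\geq1$. If $\|u-u_*\|\leq r$ and $J(h)\leq c$, then $\|Z_t^\nu(u,h)-u_0\|<a-r$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$ and $r:=\delta$. The constants $C$ below do not depend on $\delta$, $\nu$ or $T$. By \eqref{eq:dense}, choose $v\in U\cap H^1$ with $\|v-u_*\|\leq\delta$ and $\Phi(v)\leq\Phi(u_*)+\delta$. Take $\nu$ so small that $\nu\|\nabla v\|^2\leq\delta$.

Put $Z:=Z^\nu(u,h)$ and $\tilde Z:=Z^\nu(v,h)$. On $[0,1]$, we have $\|Z_t-\tilde Z_t\|\leq C\delta$ and, by \eqref{eq:energy},
\[
G_\nu(\tilde Z_t)\leq G(u_*)+C\delta+\frac14\int_0^t\|h_s\|^2\,\ud s .
\]
By \eqref{eq:apriori}, there is $t_1\in[1/2,1]$ such that $\partial\Psi_\nu(Z_{t_1})$ contains an element of norm at most $C$. Hence $G_\nu(Z_{t_1})\leq G_\nu(\tilde Z_{t_1})+C\delta$. Using \eqref{eq:energy} again, $G_\nu(Z_t)\leq G(u_*)+c/2+C\delta$ on $[t_1,T]$.

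Now concatenate the segment $[u_*,v]$, the path $\tilde Z|_{[0,t_1]}$, the segment $[\tilde Z_{t_1},Z_{t_1}]$ and the path $Z|_{[t_1,T]}$. By convexity of $\Phi$ on the segments, $G\leq G(u_*)+c/2+C\delta$ along the whole path. This path passes within $C\delta$ of every $Z_t$, $t\leq T$. If the conclusion failed, we would have
\[
\Gamma(a-C\delta)\leq G(u_*)+c/2+C\delta .
\]
Since $c/2<D$, Lemma \ref{lem:geo}(a) rules this out for small $\delta$.
\end{proof}

\begin{lemma}\label{lem:steer}
For each $\delta>0$, there are $T$ and $h$ with $J(h)\leq2D+\delta$ and $\|Z^0_T(u_*,h)-u_0\|>a$.
\end{lemma}

\begin{proof}
Write $S_tu:=Z^0_t(u,0)$. Decrease $a'$ so that $\Gamma(a')<\Gamma+\delta/4$. Let $\gamma$ be a path from $u_*$ to the sphere of radius $a'$ along which $G\leq\Gamma+\delta/4$.

\step{First}
Let $\cB'$ be the set of $u\in U$ with $\|S_tu-u_0\|<a'$ for all $t\geq0$. This set is open in $U$. Indeed, take $r$ as in Lemma \ref{lem:cost}. By Lemma \ref{lem:geo}(c), the trajectory of $u\in\cB'$ enters the open ball of centre $u_*$ and radius $r$. Nearby trajectories do so too, before reaching the sphere of radius $a'$. They then remain in $\cO$ by Lemma \ref{lem:cost}.

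As $u_*$ is stationary, $\gamma_0\in\cB'$, whereas $\gamma_1\notin\cB'$. Let $s_0>0$ be the first $s$ with $\gamma_s\notin\cB'$, and choose $t$ with $\|S_t\gamma_{s_0}-u_0\|\geq a'$. For $s<s_0$ close to $s_0$, the point $z:=S_t\gamma_s$ satisfies
\[
z\in\cB',\qquad\|z-u_0\|>a,\qquad G(z)\leq\Gamma+\delta/4 .
\]

\step{Second}
Let $\sigma_t:=-\frac{\ud}{\ud t}S_tz$. By \eqref{eq:energy}, $\int_0^\infty\|\sigma_t\|^2\ud t<\infty$. So there are times $t_n\to\infty$ at which $\sigma_{t_n}\in(\nabla V+\partial\Phi)(S_{t_n}z)$ and $\sigma_{t_n}\to0$. By Lemma \ref{lem:geo}(b), $y_n:=S_{t_n}z\to u_*$.

The control $h_t:=2\sigma_{t_n-t}$ runs this trajectory backwards, from $y_n$ to $z$. By lower semicontinuity of $G$, its cost is
\[
2\int_0^{t_n}\|\sigma_t\|^2\ud t=2\bigl(G(z)-G(y_n)\bigr)\leq2D+\delta/2+o(1).
\]

\step{Third}
It remains to steer $u_*$ to $y_n$ at a vanishing cost. Let $(p_t)_{t\in[0,1]}$ be the affine path from
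\[
p_0:=u_*-\nabla V(u_*)\qquad\text{to}\qquad p_1:=y_n-\nabla V(y_n)+\sigma_{t_n},
\]
and put $w_t:=(\mathrm{Id}+\partial\Phi)^{-1}p_t$. Then $w_0=u_*$, $w_1=y_n$ and $p_t-w_t\in\partial\Phi(w_t)$. Hence $w=Z^0(u_*,h)$ for
\[
h_t:=\dot w_t+\bigl(\nabla V(w_t)+p_t-w_t\bigr).
\]
The resolvent is $1$-Lipschitz and the bracket vanishes at $t=0$. So $\|h_t\|\leq C\|p_1-p_0\|\to0$. Concatenating the two controls for large $n$ completes the proof.
\end{proof}

\subsection{Proof of the Arrhenius Law: Lower Bound}

Proposition \ref{prop:unif} is uniform over all solutions. It therefore applies to $X^\eps$ shifted by a stopping time and conditioned on any event observed at that time, provided the process is then in $\cO$. We use this in place of the Markov property.

Fix $0<c<2D$. Take $r$ from Lemma \ref{lem:cost}, and then $T$ from Lemma \ref{lem:geo}(c) with $r/2$ in place of $r$. Let $0<\delta<\min(r,c)/2$. Define
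\[
\zeta_0:=\inf\{t\geq0:\|X_t^\eps-u_*\|\leq r\},\qquad\zeta_{j+1}:=\inf\{t\geq\zeta_j+1:\|X_t^\eps-u_*\|\leq r\}.
\]

Condition on $\zeta_j<\tau_\eps$ and apply Proposition \ref{prop:unif}(iii). Outside an event of probability at most $e^{-(c-\delta)/\eps^2}$, the shifted process stays within $\delta$ of a controlled path of cost at most $c$, until time $T$ or its exit from $\cO$. That path stays within $a-r$ of $u_0$, and comes within $r/2$ of $u_*$ during $[1,T]$. So $\zeta_{j+1}\leq\zeta_j+T<\tau_\eps$. Since $\zeta_j\geq j$, we obtain, for every integer $n$,
\[
\bP(\tau_\eps\leq n)\leq\bP(\tau_\eps\leq\zeta_0)+\sum_{j<n}\bP(\zeta_j<\tau_\eps\leq\zeta_{j+1})\leq\bP(\tau_\eps\leq\zeta_0)+ne^{-(c-\delta)/\eps^2}.
\]

As $u\in\cB$, the path $Z^0(u,0)$ stays at a positive distance from $\partial\cO$ on $[0,T]$. By Lemma \ref{lem:geo}(c), it comes within $r/2$ of $u_*$ during that interval. By \eqref{eq:stab} and Proposition \ref{prop:unif}(i), $\bP(\tau_\eps\leq\zeta_0)\to0$. Therefore
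\begin{equation}\label{eq:lower}
\bP\bigl(\tau_\eps>e^{(c-2\delta)/\eps^2}\bigr)\longrightarrow1 .
\end{equation}

\subsection{Proof of the Arrhenius Law: Upper Bound}

Fix $\delta>0$ and take $(T_1,h)$ from Lemma \ref{lem:steer}. By \eqref{eq:stab} and the Lipschitz dependence on the initial condition, there is $r>0$ such that $\|Z^\nu_{T_1}(v,h)-u_0\|\geq a+r$ for small $\nu$ and $\|v-u_*\|\leq r$. By Proposition \ref{prop:unif}(ii), a solution started in $\cO$ within $r$ of $u_*$ leaves $\cO$ by time $T_1$ with probability at least $e^{-(2D+2\delta)/\eps^2}$.

By Lemma \ref{lem:geo}(c), there is $T_2$ with the following property, for small $\nu$ and all $v\in\cO$. By time $T_2$, the path $Z^\nu(v,0)$ has either left the ball of radius $a'$ or come within $r/2$ of $u_*$. Apply Proposition \ref{prop:unif}(i). With probability at least $1/2$, a solution started anywhere in $\cO$ has either left $\cO$ or come within $r$ of $u_*$ by time $T_2$.

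With $T:=T_1+T_2$, it follows that
\[
\bP\bigl(\tau_\eps>(j+1)T\bigr)\leq\bigl(1-\tfrac12e^{-(2D+2\delta)/\eps^2}\bigr)\,\bP(\tau_\eps>jT),\qquad j\geq0 .
\]
Summing over $j$,
\begin{equation}\label{eq:upper}
\E[\tau_\eps]\leq2Te^{(2D+2\delta)/\eps^2}.
\end{equation}

\subsection{Completion of the Proofs}

\begin{proof}[Proof of Theorem \ref{thm:arr}]
Lemma \ref{lem:geo}(a) gives $0<D<\infty$. In \eqref{eq:lower} and \eqref{eq:upper}, $\delta$ is arbitrarily small and $c$ is arbitrarily close to $2D$. Both limits follow by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DH}]
Replace $\eps$ by $\sqrt{\vartheta_1}\,\eps$ and $\lambda_k^\eps$ by $\lambda_k^\eps/\sqrt{\vartheta_1}$. This leaves \eqref{eq:main} and $\theta_\eps$ unchanged. If $\beta<2$, Assumption \ref{ass:scal} holds with $\theta=0$ and $N_\eps=1$. If $\beta=2$ and $\alpha>1$, it holds with $\theta=\vartheta_1+(\psi-1)\vartheta_2$ and $N_\eps=\psi\eps^{-2}$.

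1. Here $G=V$ on $U$. By \eqref{eq:onepoint}, $V$ increases along the segments issued from $u_0$. So $u_*=u_0$ is a local minimiser, it belongs to $\cB$, and $\Gamma=\inf_{\partial\cO}V$. Taking $v=u_0$ in \eqref{eq:PS} gives Assumption \ref{ass:well}(iii). Theorem \ref{thm:arr} applies.

2. By Lemma \ref{lem:sub}, $\la\xi,y\ra=-\theta/2$ and $\la\xi,u_0\ra\leq0$ for $\xi\in\partial\Phi(y)$. So every trajectory $Z=Z^0(v,0)$ satisfies
\[
\frac12\frac{\ud}{\ud t}\|Z-u_0\|^2\leq\frac\theta2-\la\nabla V(Z),Z-u_0\ra .
\]
Since $\theta<2\kappa a^2$ and $\nabla V$ is Lipschitz, the right side is negative when $\|Z-u_0\|$ is close to $a$. Thus $\cO$ and $\overline\cO$ are invariant, and $\cB=\cO$.

The strongly convex function $G$ has a unique minimiser $u_*$ on $\overline\cO$. The trajectory of $u_*$ remains in $\overline\cO$ and does not increase $G$, so it is stationary. The last display then gives $\kappa\|u_*-u_0\|^2\leq\theta/2$, whence $u_*\in\cO$. As $-\DV(u_*)\in\partial\Phi(u_*)$,
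\[
\la\DV(u_n)-\DV(u_*),u_n-u_*\ra\leq\la\DV(u_n),u_n-u_*\ra+\Phi(u_n)-\Phi(u_*).
\]
Assumption \ref{ass:well}(iii) follows by strong convexity. Using segments as paths, we get $\Gamma=\inf_{\partial\cO}G$, and Theorem \ref{thm:arr} applies.

3. Suppose the claim is false. Then there is a sequence of parameters \eqref{eq:DHnoise} with $\beta=2$ and $\vartheta_1+(\psi-1)\vartheta_2\to0$, each of which satisfies $|\ell_\eps-2D_0|>\delta$ for arbitrarily small $\eps$. For the $j$th parameter, pick such an $\eps_j$. Take it so small that $\eps_j\leq1/j$ and $\nu_{\eps_j}\leq1/j$, that the rescaled $\lambda_k$ are at most $1$, and that $\theta_{\eps_j}\leq\vartheta_1+(\psi-1)\vartheta_2+1/j$. The rescaled sequence satisfies Assumption \ref{ass:scal} with $\theta=0$. As in item 1, Theorem \ref{thm:arr} gives $\ell_{\eps_j}\to2D_0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
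\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. 2nd ed., Birkh\"auser, 2008.
\bibitem{Attouch} H. Attouch. \emph{Variational Convergence for Functions and Operators}. Pitman, 1984.
\bibitem{ALM} D. Azagra, E. Le Gruyer and C. Mudarra. Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\rm conv}$ extensions of $1$-jets in Hilbert and superreflexive spaces. \emph{J. Funct. Anal.} 274 (2018).
\bibitem{Brenier} Y. Brenier. Approximation of a simple Navier--Stokes model by monotonic rearrangement. arXiv:1211.1764.
\bibitem{Brezis} H. Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{BCF} Z. Brze\'zniak, S. Cerrai and M. Freidlin. Quasipotential and exit time for 2D stochastic Navier--Stokes equations driven by space time white noise. \emph{Probab. Theory Related Fields} 162 (2015).
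\bibitem{BLZ} Z. Brze\'zniak, Q. Li and T. Zhang. Large deviation principle of stochastic evolution equations with reflection. arXiv:2403.01125.
\bibitem{BD} A. Budhiraja and P. Dupuis. A variational representation for positive functionals of infinite dimensional Brownian motion. \emph{Probab. Math. Statist.} 20 (2000).
\bibitem{DG1} D.A. Dawson and J. G\"artner. Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics} 20 (1987).
\bibitem{DG2} D.A. Dawson and J. G\"artner. Large deviations, free energy functional and quasi-potential for a mean field model of interacting diffusions. \emph{Mem. Amer. Math. Soc.} 78 (1989), no.\ 398.
\bibitem{DH1} F. Delarue and W.R.P. Hammersley. Rearranged stochastic heat equation. \emph{Probab. Theory Related Fields} 191 (2025), 41--102.
\bibitem{DH2} F. Delarue and W.R.P. Hammersley. Rearranged stochastic heat equation: ergodicity and related gradient descent on $\mathcal P(\bR)$. arXiv:2403.16140.
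\bibitem{DH3} F. Delarue and W.R.P. Hammersley. It\^o's formula for the rearranged stochastic heat equation. arXiv:2406.06471.
\bibitem{DL} F. Delarue and R. Likibi Pellat. Rearranged stochastic heat equations with an entropy gradient structure. arXiv:2607.13849.
\bibitem{FW} M.I. Freidlin and A.D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. 3rd ed., Springer, 2012.
\bibitem{HMS} M. Hairer, J.C. Mattingly and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields} 149 (2011).
\bibitem{HW} M. Hairer and H. Weber. Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions. \emph{Ann. Fac. Sci. Toulouse Math.} 24 (2015).
\bibitem{Leo} C. L\'eonard. Girsanov theory under a finite entropy condition. In \emph{S\'eminaire de Probabilit\'es XLIV}, Springer, 2012.
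\bibitem{McCann} R.J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997).
\bibitem{Mon1} P. Monmarch\'e. Long-time propagation of chaos and exit times for metastable mean-field particle systems. arXiv:2503.00157.
\bibitem{Mon2} P. Monmarch\'e. Free energy Wasserstein gradient flow and their particle counterparts: toy model, (degenerate) PL inequalities and exit times. arXiv:2510.16506.
\bibitem{Wells} J.C. Wells. Differentiable functions on Banach spaces with Lipschitz derivatives. \emph{J. Differential Geom.} 8 (1973).
\end{thebibliography}

\end{document}
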